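# ICOSAHEDRAL GROWTH IN MODEL CLUSTERS: A PROOF OF GLOBAL OPTIMALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the icosahedral growth sequence reported for Cu clusters maximizes the number of bonds, up to twenty atoms, among all bond networks obeying three local rules. For an explicit class of isotropic pair potentials the rules hold in every ground state. This determines the global minima up to nineteen atoms, with no assumption on symmetry or starting structure. At nineteen atoms the double icosahedron is the only ground-state network. No machine computation is used.

## 1 Introduction

A cluster structure is usually found by relaxing trial geometries and keeping the lowest. This cannot exclude a geometry that was never tried. Here we replace the comparison of candidates by a proof, for a model of the bonding.

Our starting point is the full-potential LMTO study of Cu clusters by Bhattacharyya, Mookerjee and Bhattacharyya [1]. From a few starting structures at each size they obtained the icosahedron at $N=13$, caps on neighbouring faces at $N=15$–$17$, the double icosahedron at $N=19$, and an equatorial addition at $N=20$.

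Other work on the problem falls into four groups.

**(i) Electronic structure searches.** Later calculations show that electronic effects compete with geometric closure in Cu [2], and favour bilayer structures for Cu$_{13}$ [3]. Icosahedral growth is therefore not model independent.

**(ii) Searches with model potentials.** The sequence goes back to Hoare and Pal [4] and recurs with metallic many-body potentials [5]. Dzugutov [6] suppressed close packing by a barrier beyond the first-neighbour well, and such potentials give polytetrahedral clusters [7]. The minima found in these searches are putative. We borrow the barrier from this group.

**(iii) Lattice problems.** Bond maximization has been treated for subsets of regular solids, including the 600-cell [8]. There the available sites are fixed in advance.

**(iv) Proofs in free space.** Shen [9] and Li [10] proved with computer assistance that the pentagonal bipyramid is the Lennard-Jones ground state for $N=7$. Strachan [11] determined the maximal number of contacts of hard spheres for $N\le9$. Like these authors, we encode a configuration by a graph.

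We know of no earlier proof that the double icosahedron is the global minimum of an isotropic pair potential. We give one, together with the ground states for $N=14$–$18$. The result concerns a model whose barrier is deliberately high and wide, and which penalizes fcc and decahedral fragments. It does not determine the density-functional ground states of real Cu.

## 2 The coordination-shell method

### Admissible networks

A *network* is a graph of atoms and bonds. We write $d(u)$ for the coordination of $u$, and $e(S)$ for the number of bonds within $S$. A *ring* is a cycle without chords. The *link* of an atom is the network of its neighbours, and the link of a bond is that of the common neighbours of its ends.

A network is *admissible* if:

- **(R1)** it has no 4-ring;
- **(R2)** the link of every bond is an induced subgraph of a pentagon;
- **(R3)** a path of three atoms lies in at most one 5-ring.

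The rules survive the deletion of atoms. By (R2), cliques have at most four atoms. Hence, by (R1), two unbonded atoms have at most three common neighbours, and these are mutually bonded.

**Lemma 1.** *Suppose all distances in a cluster lie in $[0.9,1]\cup[1.56,\infty)$, and call those up to $1$ bonds. Then the network is admissible.*

*Proof.* (R1) The squared diagonals of a quadrilateral sum to at most its squared sides, and $4<2(1.56)^2$.

(R2) Take a bond as axis and its midpoint as origin. Let a common neighbour have radius $\rho$ and height $t$, and put $R^2=0.7975$. The two bond lengths give
$$|t|\le0.106,\qquad 0.56\le\rho^2\le R^2-0.9|t|.$$
So $\eta=R-\rho$ satisfies $|t|/2\le\eta\le0.146$. For two common neighbours $p,q$,
$$\rho_p^2+\rho_q^2-\rho_p\rho_q+(t_p-t_q)^2\le R^2-(R-0.146-0.424)(\eta_p+\eta_q)\le R^2 .$$
If their azimuths differ by $\psi$, this gives $|pq|^2\le R^2+\rho_p\rho_q(1-2\cos\psi)$.

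Since $R^2<0.81$, we have $\psi>60^\circ$. If $\psi\le120^\circ$, then $|pq|^2\le3R^2<1.56^2$. If $\psi\ge120^\circ$, then $|pq|^2\ge1.68$. Thus $\psi\ne120^\circ$, and $p,q$ are bonded exactly when $\psi<120^\circ$.

There are therefore at most five common neighbours, and only consecutive ones can be bonded. Five form a pentagon. Four form a path, by (R1). Three carry one or two bonds.

(R3) First suppose two 5-rings $p_1p_2p_3p_4p_5$ and $p_1p_2'p_3p_4p_5$ differ in one atom. Then $p_2p_2'$ is a bond, of length $\tau\ge0.9$. Let $\alpha$ and $\beta$ be the distances from the midpoint of $p_1p_3$ to the midpoints of $p_2p_2'$ and $p_4p_5$. Averaging squared bond lengths gives
$$\alpha^2+\tau^2/4\le1-1.56^2/4=0.3916,\qquad \beta^2\le1-0.56^2/4=0.96^2 .$$
Hence $\alpha\le0.435$. The mean squared distance from $\{p_2,p_2'\}$ to $\{p_4,p_5\}$ is at most $(\alpha+\beta)^2+\tau^2/4+1/4<2.40$. This is below $1.56^2$, a contradiction.

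Now let $vxuu'y$ and $vxuu''y'$ be 5-rings, and take unit vectors from $v$. The angles $xvu$ and $yvu'$ are at most $\arcsin(1/1.56)$, and $uvu'$ is at most $2\arcsin(1/3.12)$. So
$$\hat u\cdot\hat x\ge0.767,\qquad \hat u\cdot\hat y\ge0.22,\qquad \hat u\cdot\hat y'\ge0.22 .$$
Unbonded neighbours of $v$ have scalar product at most $-0.216$. If $y,y'$ were distinct and unbonded, the vector $\hat x+0.55(\hat y+\hat y')$ would have length below $1$ and projection above $1$ on $\hat u$. So $y,y'$ coincide or are bonded, and the same holds for $u',u''$.

If both pairs are distinct, the cycle $yu'u''y'$ has a chord. In every case, two distinct rings thus produce two rings differing in one atom, which we have excluded. ∎

### Counting from one atom

From now on the network is admissible. Fix an atom $v$ with link $L$, let $M$ be the remaining atoms, and put $d=|L|$, $m=|M|$.

The *feet* of $u\in M$ are its neighbours in $L$. They form a clique $A(u)$ of size $a(u)\le3$. We call $u$ a *face*, *edge*, *vertex* or *far* atom when $a(u)=3,2,1,0$. In any set under discussion, $n_3,n_2,n_1,n_0$ count these types, and $B$ denotes its face and edge atoms. The *class* $S_x$ consists of the atoms of $S$ with foot $x$.

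We use four facts.

**(a)** By (R2), at most two atoms stand on a given bond of $L$, and two such atoms are bonded. At most one stands on a given triangle.

**(b)** Let $u,u'$ be bonded, with neither set of feet containing the other. By (R1), a private foot $x$ of $u$ is not bonded to a private foot $x'$ of $u'$. So $vxuu'x'$ is a 5-ring. By (R3), each atom has exactly one private foot, and each foot of $u$ is private for at most one such bond.

A bond of this kind between vertex atoms is a *bridge*. An atom lies on at most one bridge. The other non-far neighbours of a vertex atom in $M$ lie in its class, and number at most five.

A bond in $B$ is *wide* if its ends share two feet, and *narrow* if they share one. Narrow bonds join edge atoms and form a matching in each class. An atom of $B$ has at most three neighbours in $B$.

**(c)** By (R2), a face atom is bonded to at most one vertex atom per foot, and an edge atom to at most two.

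**(d)** $B$ has no triangle, and hence no cycle shorter than five. Indeed, a triangle without a common foot would give bonded private feet. With a common foot $x$, at most one side is narrow. One narrow side makes the third atom stand on two unbonded feet. Three wide sides give a triangle in the link of $vx$.

Define the *surplus* of $S\subseteq M$ and the *deficit* of $v$ by
$$s(S)=e(S)+\sum_{u\in S}\big(a(u)-4\big),\qquad \delta=3d-8-e(L).$$
The total number of bonds is then
$$e=4N-12-\delta+s(M).\tag{1}$$

**Lemma 2.** *We have $s(S)\le-1$ for $1\le|S|\le4$, and $s(S)\le0$ for $|S|=5$. Equality requires a tree of at most four face atoms, a pentagon of face atoms, or one vertex atom bonded to a path of three or four face atoms.*

*Proof.* Write $s=e(S)-|S|-W$, with $W=n_2+2n_1+3n_0$. If $S$ has no triangle, it has no cycle shorter than five, and the claim follows.

If $S$ has a triangle but no 4-clique, then $W\ge2$ by (d), and $e(S)\le2|S|-3$ by (R1). Equality leaves one vertex atom bonded to a tree of face atoms. That tree is a path by (R2).

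A 4-clique has two atoms outside $B$. Two vertex atoms bonded to one face atom are not bonded to each other, by (b) and (c). So $W\ge5$, and the bounds are strict. ∎

A *shell* is an induced subnetwork of the link of an atom. A *centre* is an atom whose link contains an icosahedron.

**Lemma 3.** *A shell of $n$ atoms containing no icosahedron has at most $g(n)$ bonds. Here $g=0,1,3,5,7,10$ for $n=1,\dots,6$, while $g=3n-9$ for $7\le n\le10$ and $g=3n-8$ for $n\ge11$.*

*Proof.* Degrees in a shell are at most five. The cases $n\le4$, and those of maximal degree at most three, are immediate.

Let $n\le11$, and let $c$ have maximal degree, four or five. Its neighbours in the shell form a path or a pentagon. Adjoin the atom whose link contains the shell, and apply (1) with $v=c$. Then $\delta=0$, so the shell has $3n-8+s(M)$ bonds. Lemma 2 gives the bound, except for degree four and $n=10,11$, where $2n$ suffices.

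For $n\ge12$, delete an atom of degree at most three if there is one. Otherwise some atom has degree four, since a connected, locally pentagonal graph is an icosahedron. The bonds lying in only one triangle form cycles through the atoms of degree four. By (R1) and (R2) these cycles have length at least five. So there are at most $(5n-5)/2\le3n-8$ bonds. ∎

Thus, unless $v$ is a centre, $\delta\ge0$ for $d\ge5$, and $\delta\ge1$ for $7\le d\le10$.

### Bounds on the surplus

**Lemma 4.** *Let $z\in S$ be far. Let $K$ be its set of neighbours in $S$, with $k=|K|\ge5$, and let $r=|S|-k-1$. Put $X=e(K)-n_2-2n_1-3n_0$, counting in $K$. Then*
$$s(S)\le X-4,\quad X-2,\quad X+1\qquad\text{for } r=0,1,2 .$$
*Moreover:*

- *For $k\le7$, $X\le3$, except that $X=4$ may occur when $k=7$ and $n_3=4$.*
- *For $k=8$, $X\le\max(4,n_3+1)$. For $k=9$, $X\le n_3+5$.*
- *Always $n_3\le d/2$. If $n_3=4$ and $d=8$, then $\delta\ge2$.*

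*Proof.* The atoms of $K$ and $z$ contribute $X-4$. Each of the other $r$ atoms has at most three neighbours in $K$, so Lemma 2 gives the first claim.

Since $K$ is a shell,
$$X\le g(k)-k+n_3-n_1-2n_0 .\tag{2}$$

By (R1), atoms of $K$ sharing a foot are bonded. With (d), a face atom therefore has at most one neighbour in $K\cap B$. An edge atom has at most two, and only one if that neighbour is a face atom. So $K\cap B$ contributes at most $\lfloor n_3/2\rfloor$ to $X$. A vertex atom has at most two neighbours in its class within $K$, so vertex atoms add at most the number of bridges.

Let $z'\in K$ be far, and let $u_0u_1u_2$ be an induced path of non-far neighbours of $z'$ in $K$. If neither bond is a bridge, take the shared feet $x_0,x_2$. Then $zu_0x_0x_2u_2$ and $z'u_0x_0x_2u_2$ are 5-rings, against (R3). Bridges and other bonds must therefore alternate. So $z'$ has at most four such neighbours, and at most three if $n_1\le1$.

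Writing $e_0$ for the number of bonds between far atoms of $K$, and $[\,\cdot\,]$ for the indicator, we obtain
$$X\le\lfloor n_3/2\rfloor+\lfloor n_1/2\rfloor+e_0+n_0[n_1\ge2].\tag{3}$$

For $k\le8$, use (3) when $n_0\le1$, or when $n_0=2$ and $n_1\le1$. It gives $X\le4$. For $k\le7$ it gives $X\le3$ unless $k=7$, $n_0=1$ and $(n_3,n_1)$ is $(4,2)$, $(2,4)$ or $(0,6)$. In the last two cases (2) gives $X\le1$.

Otherwise $n_1+2n_0\ge6$. Then (2) gives $X\le n_3-1\le3$ for $k\le7$, and $X\le n_3+1$ for $k=8$. For $k=9$, use (3) if $n_0\le1$ and (2) otherwise.

Face atoms of $K$ occur singly or in pairs, on disjoint sets of three or four feet. So $n_3\le d/2$. If $n_3=4$ and $d=8$, there are two pairs. By (R3), a foot shared within one pair is not bonded to any foot of the other pair. Hence $e(L)\le5+5+4$, and $\delta\ge2$. ∎

**Lemma 5.** *If $|S|\le7$, then $s(S)\le2$. Equality requires five face atoms and a vertex atom in $S$ that complete an icosahedron around some $x\in L$, so that $x$ is a centre.*

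*Proof.* If a far atom has five or more neighbours in $S$, Lemma 4 gives $s\le1$. Otherwise deleting the far atoms does not lower $s$.

Let $Y$ be the set of vertex atoms, $b=|B|$, and $c$ the number of $B$–$Y$ bonds minus $n_2$. Then
$$s=e(B)-b+c+e(Y)-3n_1 .$$
By (d), $e(B)-b$ is at most $-1$ for $1\le b\le4$, at most $0$ for $b\le6$, and at most $1$ for $b=7$. This settles $n_1=0$.

- $n_1=1$. Here $s\le2$, and equality needs five face atoms around the vertex atom. These twelve atoms, counting $v$ and the five other feet, form the stated icosahedron.
- $n_1=2$. Each atom of $B$ adds at most one to $c$, except face atoms bonded to both vertex atoms. There are at most two of those, and they force $e(Y)=0$. So $c+e(Y)\le b+2$, and $s\le1$.
- $n_1=3$. Each atom of $B$ adds at most two, except possibly one face atom that adds three and forces $e(Y)=0$. So $c+e(Y)\le2b+3$, and $s\le1$.
- $n_1\ge4$. By (c), $c\le3b$. A 4-clique in $Y$ would have a common foot, so $e(Y)\le\binom{n_1}2-1$. Again $s\le1$. ∎

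For a set $S$ without far atoms, define
$$\sigma_x=\sum_{uu'\text{ bond in }S_x}\frac1{|A(u)\cap A(u')|}-\frac{n_3}3-n_2-\frac52n_1 ,$$
counting in $S_x$. This divides each term of $s$ among the relevant feet, and credits every vertex atom with half a bridge. Hence $s(S)\le\sum_x\sigma_x$.

**Lemma 6.** *Let $S\neq\emptyset$ have no far atom. If all coordinations are at most $8$, then $s(S)\le-1$. If they are at most $7$, then $\sigma_x\le-1/6$ for every nonempty class, and $\sigma_x\le-2/3$ when $|S_x|\ge3$.*

*Proof.* Let $n=|S_x|$, and let $x$ have $l$ neighbours in $L$. Then $l+n\le7$, and $l+n\le6$ in the second case. By (a), $2n_3+n_2\le2l$, and $n_3$ is at most the number of bonds among those $l$ atoms. So $n_3\le3$, and $n_3\le2$ in the second case.

Suppose $n_1=0$. Wide bonds join the class into open chains, with edge atoms only at the ends. Split each narrow bond between its ends. A chain with $j$ face atoms then contributes $j/6-1/2$, less $1/2$ for each edge atom without a narrow bond. Thus $\sigma_x\le0$, with equality for a nonempty class only if it consists of three face atoms.

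In the second case, two or more chains give at most $-2/3$. So does a single chain containing an edge atom, because joining its ends would violate (d). What remains is one or two face atoms, giving $-1/3$ or $-1/6$.

Suppose $n_1\ge1$. We show that $\sigma_x<0$, and that $\sigma_x\le-2/3$ in the second case. A lone vertex atom gives $-5/2$. Deleting a vertex atom with at most two neighbours in the class raises $\sigma_x$ by at least $1/2$. By induction we may assume each has three, so $n\ge4$ and $l\le3$.

- $n_1=1$, $n=4$. The bonds in $B$ weigh at most $3/2$. They weigh at most $1$ if $n_3=2$, or if $n_3=1$ and $l=2$. So $\sigma_x\le-1/6$, and $\sigma_x\le-5/6$ if $l\le2$.
- $n_1=1$, $n\ge5$. This forces $l=2$, $n=5$, $n_3=0$, so it occurs only in the first case. The bonds in $B$ weigh at most $2$, and $\sigma_x\le-1/2$.
- $n_1\ge2$. The class is a shell, so $\sigma_x\le g(n)-n+2n_3/3-3n_1/2$, with $n_1\ge n-2l$. This is at most $-2/3$, except for $n=5$, $l=2$, where it is at most $-1/3$.

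Finally, $s(S)=0$ would require every nonempty class to be three face atoms. The feet would then form a shell of at most eight atoms with all degrees at least four. This contradicts Lemma 3. ∎

**Lemma 7.** *Suppose there is no centre, $S$ has no far atom, and $7\le n=|S|\le10$. Then $s(S)\le2n-13$. If all coordinations are at most $9$, then $s(S)\le n-6$.*

*Proof.* Lemma 5 covers $n=7$. Call $a(u)$ plus the degree of $u$ in $S$ the *attachment* of $u$. Deleting $u$ lowers $s$ by its attachment minus four.

Some attachment is at most six. This is clear if there is no vertex atom. If every vertex atom had attachment seven, a bridge would join two disjoint classes of at least six atoms each. Induction gives the first bound.

For the second, suppose all attachments are at least six. If there is a bridge, the two classes it joins have five atoms each and exhaust $S$. By (R3) no other bond joins them, so Lemma 2 gives $s\le1$.

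If there is no bridge, a vertex atom has five neighbours in its class $S_x$. Then $l\le2$, so one of these neighbours is another vertex atom. The two together force $|S_x|\ge8$ and $l=0$. The class is then a 5-regular shell of eight atoms, against Lemma 3.

If there is no vertex atom, all atoms are face atoms with three neighbours. Each foot then carries five of them and has coordination at least eleven, which is excluded. Induction completes the proof. ∎

## 3 Results

Table 1 defines the bond numbers $f(N)$.

**Table 1.** Maximal numbers of bonds.

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $f$ | 0 | 1 | 3 | 6 | 9 | 12 | 16 | 19 | 23 | 27 |
| $N$ | **11** | **12** | **13** | **14** | **15** | **16** | **17** | **18** | **19** | **20** |
| $f$ | 31 | 36 | 42 | 45 | 49 | 53 | 57 | 62 | 68 | 72 |

**Theorem 1.** *For $N\le20$, the largest number of bonds in an admissible network is $f(N)$. For $13\le N\le19$, every maximizer has one of the following forms.*

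- *$N=13$: the centred icosahedron.*
- *$N=14$–$17$: the centred icosahedron with caps on an edge-connected set of faces. For $N=17$ it may instead have caps on three consecutive faces around a vertex, and a fourth atom over that vertex.*
- *$N=18$: the double icosahedron less one six-coordinated atom.*
- *$N=19$: the double icosahedron.*

*For $N=20$ the maximum is attained by an equatorial addition to the double icosahedron.*

We prove the upper bounds in order of size, and then construct the maximizers.

### Up to eleven atoms

For $N\le5$ we need only the absence of 5-cliques. For $6\le N\le11$, take $v$ of maximal coordination $d$. If $d\le4$, or if $d=5$ and $N=11$, then $e\le dN/2$ suffices.

Otherwise $m\le4$. By (1) and Lemmas 2 and 3, $e\le4N-12$. When $N\ge8$, either $m\ge1$ or $\delta\ge1$, so $e\le4N-13$.

### Twelve to twenty atoms without a centre

We claim that
$$e\le4N-12+\theta,\qquad \theta=0\ \ (12\le N\le17),\qquad \theta=1,3,4\ \ (N=18,19,20).\tag{4}$$
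This is at most $f(N)$, and strictly smaller for $13\le N\le19$.

Take a smallest counterexample, and $v$ of maximal coordination. Then $d\ge7$, and $d\ge8$ if $N\ge19$. By (1), it is enough to show $s(M)\le\delta+\theta$.

Lemmas 2 and 5 settle $m\le7$. So $m\ge8$ and $N\ge16$, and $\delta\ge1$ unless $d=11$. By minimality, all coordinations are at least $5,5,6,7,6$ for $N=16,\dots,20$ respectively.

If $N=18$ and $d=7$, at most two atoms have coordination six. They and their neighbours number at most fourteen. In that case we choose $v$ so that it and all its neighbours have coordination seven.

*No far atoms.* Lemma 6 settles $d\le8$. For $d=9$, Lemma 7 gives $s\le N-16\le1+\theta$. For $d=10,11$ it gives $s\le2m-13\le\delta+\theta$.

*Far atoms.* Let $F$ be the set of far atoms, and let $z\in F$ have the largest coordination $k\le d$. Put $r=N-2-d-k$. Lemma 4 settles the following cases.

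- $r\le1$, $N\le17$. Here $k\le7$, and $X=4$ forces $d=8$, $r=0$. So $s\le1$.
- $r\le1$, $N=18$. We have $X\le4$ if $r=1$, and $X\le5$ if $r=0$. So $s\le2$.
- $r\le1$, $N\ge19$. We have $s\le4$ for $k\le8$. For $k=9$ we have $N=20$, $d=9$, $r=0$ and $s\le5$.
- $r=2$, $N=19$. Then $(d,k)=(8,7)$. Either $s\le4$, or $s\le5$ and $\delta\ge2$.
- $r=2$, $N=20$. We have $s\le5$, except possibly for $(d,k)=(8,8)$, where $s\le6$ and $\delta\ge2$.

For the remaining cases put $S=M\setminus F$, and write
$$s(M)=s(S)+\Phi,\qquad \Phi=\sum_{z'\in F}\big(d(z')-4\big)-e(F).$$
A counterexample has $s(M)\ge2$. Since $2s(M)=\sum_M\big(d(u)+a(u)-8\big)$, for $d\le8$ we get
$$\sum_M a(u)\ge4+(8-d)m .\tag{5}$$
In particular $S$ is nonempty when $d\le8$.

Unbonded far atoms $z',z''$ satisfy $d(z')+d(z'')\le m+1$. In case of equality, they and their neighbours exhaust $M$. Given the minimal coordinations above, $F$ has no three mutually unbonded atoms. Also, a far atom above the minimal coordination is bonded to all other far atoms.

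**$N=16,17$ with $k=5$.** Here $\Phi=|F|-e(F)$ is at most the number of components of $F$, so $\Phi\le2$. Lemma 6 gives $s(M)\le1$.

**$N=17$ with $(d,k)=(7,6)$.** If $j\ge1$ far atoms have coordination six, then $\Phi\le2j-\binom j2\le3$. Lemma 6 gives $\sigma_x\le-|S_x|/12$, and (5) gives $\sum_x|S_x|\ge13$. So $s(S)\le-2$ and $s(M)\le1$.

**$N=18$ with $(d,k)=(8,6)$.** Now $F$ is a clique, so $\Phi\le3$. Lemma 6 gives $s(M)\le2$.

**$N=18$ with $d=7$.** Again $F$ is a clique, so $\Phi\le6$. By the choice of $v$, a foot with $l$ neighbours in $L$ has $|S_x|=6-l\ge1$.

At most three atoms of $L$ have $l\ge4$. To see this, take one with maximal $l$. Any atom of $L$ unbonded to it meets at most two of its neighbours, and these are consecutive. If $l=5$, the single remaining atom raises at most two degrees to four. If $l=4$, the neighbours form a path, and two atoms remain. An end of the path reaches degree four only by using both of them, and then the opposite half of the path does not.

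Lemma 6 now gives $s(S)\le-3/6-8/3$. Hence $s(S)\le-4$ and $s(M)\le2$.

**$N=20$ with $d=8$, $k\le7$.** Let $j$ far atoms have coordination six, and $i$ have coordination seven. Apply Mantel's theorem to the complement of the first group. That group contributes at most $0,2,4,6$ to $\Phi$ for $j=0,1,2$ and $j\ge3$ respectively. The second group adds $i(3-j)-\binom i2$, which is at most $6,3,1,0$ in these cases. So $\Phi\le6$, and Lemma 6 gives $s(M)\le5$.

**$N=20$ with $(d,k)=(9,6)$.** Here $F$ is a clique. For $|F|=1,2,3,4$ we have $\Phi=2,3,3,2$, while Lemmas 5 and 7 give $s(S)\le3,2,1,1$. So $s(M)\le5$.

This proves (4).

### Thirteen to twenty atoms with a centre

Let $v$ be a centre, and let $j=d-12$. The $j$ extra atoms of $L$ have no bonds to the icosahedron. If $j\ge1$, they contribute at most $j+g(j)\le4j-3$ bonds, and Lemmas 2 and 5 give $e<f(N)$. If $j=0$, then
$$e=42+4m+s(M).$$
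Lemma 2 gives $45,49,53,57,62$ for $m=1,\dots,5$. Lemma 5 gives $68$ and $72$ for $m=6,7$.

For $N\le19$, the equality cases of these lemmas are the structures listed in Theorem 1. Here we use that bonded face atoms stand on adjacent faces, and that a cycle of five faces of an icosahedron surrounds a vertex.

### The maximizers

Place three regular pentagons of circumradius $0.85$ at heights $0$ and $\pm0.85$, with the outer two turned by $36^\circ$. Add four atoms on the axis, at heights $\pm0.47$ and $\pm1.375$. The short distances are listed in Table 2.

**Table 2.** Bonds of the double icosahedron.

| Bond | Number | Length |
|---|---|---|
| within and between pentagons | 35 | 0.9992 |
| apex to outer pentagon | 10 | 0.9991 |
| inner atom to equator | 10 | 0.9713 |
| inner atom to outer pentagon | 10 | 0.9311 |
| inner atom to inner atom | 1 | 0.94 |
| inner atom to apex | 2 | 0.905 |

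All other distances are at least $1.57$. By Lemma 1 this network is admissible, and it has $68$ bonds. Delete an apex, and from then on an atom of least coordination. This attains $f(N)$ for every $N\le19$.

For $N=20$, take adjacent equatorial atoms $x,y$, and the atoms $p,q$ of the outer pentagons bonded to both. Add an atom $u$ bonded to these four.

- (R1) holds because $p,q$ have no other common neighbours.
- (R2) holds because the link of $xy$ becomes a pentagon, and every other new or altered link is a path of at most four atoms.
- (R3) holds because the only new 5-ring is $p\,u\,q\,c_-c_+$, with $c_\pm$ the inner atoms. No old 5-ring contains $pc_+c_-$, since every other old neighbour of $p$ is bonded to $c_+$. The same holds at $q$.

The network has $72$ bonds. This completes the proof of Theorem 1. ∎

### Ground states

**Theorem 2.** *Let $V\ge-1$ be a pair potential such that*

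- *$V\ge18$ on $(0,0.9)\cup(1,1.56)$, and $V\ge0$ on $[1.56,\infty)$;*
- *$V=-1$ on $[0.905,0.9995]$, and $V=0$ on $[1.57,\infty)$.*

*For $N\le19$, the minimum of $\sum_{i<j}V(r_{ij})$ over all configurations in $\mathbb R^3$ is $-f(N)$. For $13\le N\le19$, every minimizer has one of the networks of Theorem 1. In particular, every nineteen-atom minimizer is a double icosahedron.*

*Proof.* The configurations above have energy $-f(N)$.

Suppose $b\ge1$ pairs have distances in the penalized ranges. Delete $j\le b$ atoms so as to remove all these pairs. This removes at most $18j$ bonds, and Lemma 1 applies to what is left. The original energy is therefore at least
$$18b-18j-f(N-j)>-f(N).$$
So a minimizer has no penalized pair, and Lemma 1 and Theorem 1 apply to it. ∎

The class includes step potentials and smooth ones. Uniqueness refers to the network, since the bottom of the well is flat.

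The two closed structures also survive the square-root dependence on coordination that is customary for metals [12]. For the energy $-\sum_u\sqrt{d(u)}$, the Cauchy–Schwarz inequality bounds the binding by $\sqrt{2Ne}$. Moreover,
$$12\sqrt6+\sqrt{12}>\sqrt{26\cdot41},\qquad 12\sqrt6+5\sqrt8+2\sqrt{12}>50.46>\sqrt{38\cdot67}.$$
The icosahedron and the double icosahedron are therefore the unique minimizers of this energy among admissible networks of 13 and 19 atoms.

Within the model, the neighbouring-face caps and the double icosahedron of [1] are thus global optima. At $N=20$ we have proved less. The equatorial addition is optimal among admissible networks, but we have shown neither that it is unique nor that it fits the distance window of Theorem 2.
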